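\documentclass[aps,preprint,pre]{revtex4}
\usepackage{amsmath}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\Var}{\mathrm{Var}\,}
\newcommand{\Eeff}{E_{\rm eff}}

\begin{document}

\title{Power-law distributions and the optimal thermal uncertainty relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the optimal thermal uncertainty relation for Tsallis' canonical
distribution, for every index $q>0$. Given a bound on the fluctuations of the
effective energy, we find the least worst-case relative error in the inverse
temperature, over {\it all spectra and all estimators}, biased or not.
Whenever this error is nontrivial it is attained by an ideal gas, and it
exceeds the Cram\'er-Rao prediction even in Gibbs' case. For $1<q\le 3/2$ the
worst-case relative mean-square error is never below $4(q-1)(2-q)$, however
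large the system may be.
\end{abstract}

\maketitle

\section{Introduction}

The idea that energy and temperature are complementary goes back to Bohr and
Heisenberg; its history is told by Uffink and van Lith \cite{Uffink}.
Mandelbrot \cite{Mandelbrot} made it precise by regarding temperature as a
parameter to be inferred. One measures the energy $U$ of a system in
equilibrium and forms an estimate $\tilde\beta(U)$ of the inverse temperature
$\beta$. If the estimate is unbiased, its variance is at least the reciprocal
of Fisher's information. This is the Cram\'er-Rao bound, and for Gibbs'
distribution it reads
\be
\Var\tilde\beta\;\Var U\ge1,\qquad\text{that is,}\qquad
\Var\tilde\beta/\beta^2\ge 1/C, \label{mandel}
\ee
where $C$ is the heat capacity and $k_B=1$.

Power-law distributions, which maximize Tsallis' entropy \cite{Tsallis}, do
not admit a direct transcription of (\ref{mandel}) \cite{Incerteza}. Pennini
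and Plastino \cite{PP} recovered its form by replacing $U$ with an effective
energy $\Eeff$. Their relation is
\be
\mu_{\Eeff}\,\Delta_\beta\ge1, \label{PP}
\ee
where $\mu_{\Eeff}$ is the escort variance of $\Eeff$ and $\Delta_\beta$ is
the mean-square error.

Later work has followed three lines. First, Cram\'er-Rao inequalities have
been adapted to deformed exponential families \cite{Naudts,Bercher} and to
strongly coupled quantum systems \cite{Miller}, and a nonextensive relation
among the fluctuations of energy, temperature and multiplicity has been
proposed \cite{Wilk}. Second, for a {\it given} Gibbsian system the best
unbiased estimator is known, and its variance generally exceeds the bound
(\ref{mandel}) \cite{Falcioni,Zhang}. Zhang, Fei and Wang \cite{Zhang} obtain
in this way an achievable relation, which depends on the density of states.
Third, global thermometry dispenses with unbiasedness and treats a whole range
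of temperatures \cite{Rubio}. There the spectrum has been optimized
numerically \cite{Mok}, and bounds valid for all spectra have been derived
from van Trees' inequality \cite{Mehboudi}. These bounds again rest on Fisher's
information, and their attainment is shown in the limit of many measurements.

{\it Our question is what the best possible relation is: given the size of the
effective energy fluctuations, how small can the error in $\beta$ be made if
both the system and the estimator are at our disposal?} A constant estimate is
perfect at one temperature, so the error has to be judged in the worst case
over temperatures. We answer this question exactly, for a single measurement
and for all $q>0$. To our knowledge the answer is new also for $q=1$.

Two ingredients of the proof are classical. One is the use of a test function
other than Fisher's score in the covariance inequality \cite{Barankin}. The
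other is the method of Hodges and Lehmann \cite{HL}, who turn a bound on the
risk into a differential inequality without global solutions. What has to be
found here is a test function and a monotone quantity that work for all
densities of states at once.

Section \ref{EFF} sets up the problem and treats the ideal gas. The optimal
relation is derived in Section \ref{OPT}. Section \ref{MORE} deals with escort
averages and finite temperature ranges, and Section \ref{CON} concludes.

\section{The effective energy and the Cram\'er-Rao bound}
\label{EFF}

Let $q>0$ and $\kappa=q-1$. A system is specified by its density of states, an
arbitrary measure $g(dU)$ whose support is bounded below. It may be discrete
or continuous. As in \cite{PP,OLM}, the equilibrium distribution relative to
$g$ and the effective energy are
\be
p_\beta\propto e_q\{-\beta(U-U_q)\},\qquad
\Eeff=\frac{U-U_q}{1+\kappa\beta(U-U_q)}. \label{pd}
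\ee
Here $e_q(t)=(1-\kappa t)^{-1/\kappa}$, taken to be zero when $q<1$ and
$1-\kappa t\le0$, and $U_q$ is the mean of $U$ in the escort distribution
$P_\beta\propto p_\beta^q$. Brackets and variances refer to $p_\beta$. Nothing
in (\ref{pd}) depends on the origin of energy, so we may take $U\ge u_0>0$.

Since $U_q$ depends on $p_\beta$, Eq.~(\ref{pd}) is implicit. To solve it we
put, for $b>0$,
\be
K=e_q(-bU),\qquad Z=\int K\,dg,\qquad X=1+\kappa bU,\qquad z=\frac{bU}{X}.
\ee
We require only that $0<Z<\infty$ for all small $b$. Consider the
distribution $K/Z$, and let $m=\av z$. Where $K>0$ we have
$1/X=1-\kappa z>0$ and $K^q=K/X$, so that $U_q=\av{U/X}/\av{1/X}$. If we define
\be
\beta=b\av{1/X}=b\,(1-\kappa m), \label{beta}
\ee
then $m=\beta U_q$ and $1+\kappa\beta(U-U_q)=(\beta/b)X$. Hence $K/Z$ is the
distribution (\ref{pd}). Moreover $\beta\Eeff=(z-m)/(1-\kappa m)$, so $\Eeff$
has mean zero, and its fluctuations are measured by
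\be
\sigma^2\equiv\beta^2\,\Var\Eeff=\frac{\Var z}{(1-\kappa m)^2}. \label{sigma}
\ee
For $q=1$ this is the heat capacity.

Let $\tau=-\ln b$, and let a dot denote $d/d\tau$. The integrals that we
differentiate are locally absolutely continuous in $\tau$, by Fubini's
theorem, and differential relations are meant almost everywhere. From
$\dot K=zK$ and $\dot z=-z(1-\kappa z)$ we get $\dot Z/Z=m$ and
$\dot m=q\,\Var z-m(1-\kappa m)$. In terms of $M=bU_q=m/(1-\kappa m)$ this
becomes
\be
\dot M=q\sigma^2-M. \label{M}
\ee

Our only hypothesis on the system is a bound at high temperatures,
\be
\limsup_{\tau\to\infty}\sigma^2\le S. \label{hyp}
\ee
For $q>1$ we allow $S=\infty$, which is no restriction at all. For $q\le1$ we
take $S$ finite, with $1+q\kappa S>0$; the remaining cases are disposed of at
the end of this section. Eq.~(\ref{M}) gives $\limsup M\le qS$, and therefore
\be
\limsup_{\tau\to\infty}m\le k_S\equiv\frac{qS}{1+q\kappa S}, \label{kS}
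\ee
with $k_\infty=1/\kappa$ when $q>1$. In particular $\beta/b$ stays bounded, and
$\beta\to0$ as $\tau\to\infty$.

We measure the quality of an estimator by its relative mean-square error
\be
R=\av{(\tilde\beta-\beta)^2}/\beta^2 .
\ee
Fisher's information for $\tau$ is $\Var z$. From $\beta=b/(1+\kappa M)$ and
(\ref{M}) we find $\dot\beta/\beta=-(1-\kappa m)(1+q\kappa\sigma^2)$. For
unbiased estimators the Cram\'er-Rao bound is thus
\be
R\ge\frac{(1+q\kappa\sigma^2)^2}{\sigma^2}. \label{CR}
\ee
The numerator comes from the dependence of $U_q$ on $\beta$. It is absent if
one differentiates at fixed $U_q$, as is done in \cite{PP}. Inequality
(\ref{CR}) is the benchmark that we shall improve.

Consider now an ideal gas, $dg=U^j\,dU$ on $U>0$, with real $j>1$ and
$\kappa(j+1)<1$. For this system we keep the origin at the ground state. Then
$Z\propto b^{-j-1}$, so $m=j+1$. By (\ref{M}), $\sigma^2$ is a constant, namely
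the value of $S$ for which $k_S=j+1$. Euler's Beta and Gamma integrals give
\be
\av{\frac1U}=\frac\beta j,\qquad
\av{\frac1{U^2}}=\frac{\beta^2}{j^2\,(1-R_j)},\qquad
R_j\equiv\frac{1-\kappa}{j\,(1-\kappa j)}. \label{Rj}
\ee
Consequently, at every temperature,
\begin{enumerate}
\item the estimator $(1-R_j)\,j/U$ has $R=R_j$, and
\item the estimator $j/U$ is unbiased and has $R=R_j/(1-R_j)$.
\end{enumerate}
For $q=1$ these facts are well known; see, e.g., \cite{Falcioni,Zhang}.

When $\kappa<1/2$, the function $R_j$ decreases from $R_1=1$ for as long as
$2\kappa j\le1$. This leads us to define
\be
j_S=\begin{cases}k_S-1,&q\le1,\\ \min\{k_S-1,\;1/(2\kappa)\},&q>1,\end{cases}
\qquad\quad
R_*=\begin{cases}R_{j_S},&j_S>1,\\ 1,&j_S\le1.\end{cases} \label{Rstar}
\ee
The value $R_*$ is attained at all temperatures by a system with
$\sigma^2\le S$. If $j_S>1$ we use the ideal gas with $j=j_S$, and otherwise
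the trivial estimator $\tilde\beta=0$.

For $q\le1$, every ideal gas satisfies $1+q\kappa\sigma^2>0$, and $R_j\to0$ as
$j\to\infty$. So for the values of $S$ excluded above there is no positive
lower bound on $R$.

\section{The optimal thermal uncertainty relation}
\label{OPT}

We now show that no system and no estimator can do better than $R_*$. The
equilibrium state depends on the microstate only through $U$, or, in quantum
mechanics, is a function of the Hamiltonian. Thus the estimate produced by any
measurement can be replaced by its conditional mean given $U$, and then by the
positive part of that mean, without increasing $R$. It suffices to consider
$\tilde\beta=f(U)\ge0$.

Suppose, for a contradiction, that
\be
R\le r<R_*\qquad\text{for all large }\tau. \label{absurd}
\ee
Note that $r<1$ and that
$R\ge\min_\lambda\av{(\lambda f-1)^2}=\Var f/\av{f^2}$. It follows that
\be
\av f\ge(1-\sqrt r\,)\beta,\qquad \av{f^2}\le4\beta^2,\qquad
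\Var f\le\delta^2\av f^2,\qquad \delta^2\equiv\frac r{1-r}. \label{f}
\ee

In place of Fisher's score we use the test function
\be
\phi=\frac XU=\frac1U+\kappa b ,
\ee
which is positive and bounded where $K>0$. Its advantage is that its
derivatives close:
\be
\partial_b(K\phi)=-(1-\kappa)K,\qquad
\partial_b(K\phi^2)=-(1-2\kappa)K\phi. \label{close}
\ee
We introduce the finite, positive integrals
\be
Z_1=\int K\phi\,dg,\qquad Z_2=\int K\phi^2\,dg,\qquad F=\int Kf\phi\,dg .
\ee
Schwarz's inequality and (\ref{f}) give
\be
F^2\le4\beta^2\,Z\,Z_2. \label{Fup}
\ee

The case $\kappa\ge1/2$, in which $R_*=1$, is settled at once. By
(\ref{close}), $Z_2$ is nondecreasing in $b$, so it stays bounded as $b\to0$.
Also $\beta\le b$, and by dominated convergence
\be
b^{1/\kappa}Z=\int(1/b+\kappa U)^{-1/\kappa}\,dg\longrightarrow0. \label{dom}
\ee
Since $1/\kappa\le2$, Eq.~(\ref{Fup}) yields $F\to0$. But Fatou's lemma gives
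$\liminf F\ge\int(f/U)\,dg>0$, a contradiction.

From now on $\kappa<1/2$. By the continuity of $R_j$ we can fix $j>1$, with
$r<R_j$, such that
\[
\text{either}\quad 2\kappa j=1,\qquad\text{or}\quad 2\kappa j<1\ \text{ and }\ j>k_S-1 .
\]
We define the constants
\be
\epsilon=\frac\kappa{1-\kappa},\quad N=1-\epsilon j,\quad
\gamma=\frac1{2(j-1)},\quad
c=\gamma(1-\epsilon)-\epsilon=\frac{\gamma\,(1-2\kappa j)}{1-\kappa}.
\ee
Then $N>0$ and $c\ge0$, and $c=0$ precisely in the first alternative. Since
$R_j/(1-R_j)=1/[(j-1)N]$, the condition $r<R_j$ says that
\be
\delta^2<2\gamma/N. \label{delta}
\ee

Next we introduce the dimensionless variables
\be
x=\frac{(1-\kappa)\,b}{\av\phi},\qquad
y=\frac{(1-\kappa)\,b\av\phi}{\av{\phi^2}},\qquad
v=\frac{\sqrt{\Var\phi}}{\av\phi},
\ee
which satisfy $x=y(1+v^2)$. By (\ref{close}), $\dot Z_1/Z_1=x$ and
$\dot Z_2/Z_2=(1-\epsilon)y$. As $x\propto bZ/Z_1$ and $y\propto bZ_1/Z_2$, we
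obtain
\be
\dot x=x\,(m-1-x),\qquad \dot y=y\,[\,yv^2-(1-\epsilon y)\,]. \label{xy}
\ee
If $c>0$, then $\limsup\,(m-1)<j$ by (\ref{kS}). For large $\tau$, therefore,
$x$ decreases at a rate bounded away from zero whenever $x\ge j$. So $x\le j$
from some $\tau_1$ onwards. If $c=0$, then $\kappa>0$ and $\phi\ge\kappa b$, so
$x\le(1-\kappa)/\kappa$. In both cases $x$ is eventually bounded.

The estimator enters through $F$. The covariance inequality and (\ref{f}) give
$\av{f\phi}\le\av f\av\phi(1+\delta v)$. With (\ref{close}) this leads to
\be
\frac{\dot F}F=\frac{(1-\kappa)\,b\av f}{\av{f\phi}}
\ge y\,\frac{1+v^2}{1+\delta v}. \label{Fdot}
\ee

We can now write down the monotone quantity,
\be
W=\ln\frac F{Z_2}-c\int_0^y\frac{dt}{1-\epsilon t}, \label{W}
\ee
whose last term is omitted if $c=0$. If $c>0$ and $\tau\ge\tau_1$, we have
$y\le j/(1+v^2)\le j$. On $[0,j]$ the function $1-\epsilon t$ is positive and
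$t/(1-\epsilon t)$ is increasing. Hence (\ref{xy}) gives
\be
\frac{\dot y}{1-\epsilon y}=y\left[\frac{yv^2}{1-\epsilon y}-1\right]\le y\,\zeta,
\qquad \zeta\equiv\frac{jv^2}{N+v^2}-1. \label{zeta}
\ee
Combining (\ref{Fdot}) and (\ref{zeta}) we find, in both cases,
\be
\dot W\ge y\,G(v),\qquad
G(v)=\frac{1+v^2}{1+\delta v}-(1-\epsilon)-c\,\zeta. \label{Wdot}
\ee

The function $G$ contains no reference to the spectrum, and we claim that it
is positive. By (\ref{delta}) and the inequality of arithmetic and geometric
means, $\delta v<\gamma+v^2/(2N)$ for all $v\ge0$. Using $N-1=-\epsilon j$ and
$\gamma j=\gamma+1/2$, one checks that
\be
\frac N{N+v^2}\,(1+v^2)=1-\epsilon-\epsilon\zeta,\qquad
\frac N{N+v^2}\left(1+\gamma+\frac{v^2}{2N}\right)=1-\gamma\zeta .
\ee
In particular $1-\gamma\zeta>0$. Therefore
\be
\frac{1+v^2}{1+\delta v}>\frac{1-\epsilon-\epsilon\zeta}{1-\gamma\zeta}
=1-\epsilon+c\,\zeta+\frac{c\,\gamma\,\zeta^2}{1-\gamma\zeta}
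\ge1-\epsilon+c\,\zeta,
\ee
which is the claim. Moreover $G$ is continuous, and it tends to infinity with
$v$ because $\zeta$ is bounded. Thus $G\ge\eta$ for some constant $\eta>0$, and
$\dot W\ge\eta y$.

On the other hand, the integral in (\ref{W}) is nonnegative, so (\ref{Fup})
gives
\be
e^{2W}\le\frac{4\beta^2}{\av{\phi^2}}
=\frac{4\,(\beta/b)^2\,x}{(1-\kappa)^2}\;y\le D\,y \label{D}
\ee
with a constant $D$, since $\beta/b$ and $x$ are bounded. The last two
estimates together yield
\be
\frac d{d\tau}\,e^{-2W}\le-\frac{2\eta}D \label{blow}
\ee
for all large $\tau$. This is impossible for a positive function. Hence
(\ref{absurd}) is false, and we have proved the following.

\medskip\noindent
{\bf Theorem.} {\it For every system satisfying (\ref{hyp}), and for every
estimator,
\be
\limsup_{\tau\to\infty}\frac{\av{(\tilde\beta-\beta)^2}}{\beta^2}\ \ge\ R_*,
\label{main}
\ee
with $R_*$ given by (\ref{Rj}) and (\ref{Rstar}). There are a system and an
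estimator with $\sigma^2\le S$ and $R=R_*$ at all temperatures. Thus $R_*$ is
the exact minimum of the worst-case error.}
\medskip

The unbiased case follows. If $\tilde\beta$ is unbiased with $R\le A$ at all
high temperatures, then $\tilde\beta/(1+A)$ has relative mean-square error at
most $A/(1+A)$. By (\ref{main}), $A\ge R_*/(1-R_*)$. If $R_*<1$ this is
attained by the estimator $j_S/U$ in the ideal gas. If $R_*=1$, no unbiased
estimator has bounded relative variance.

To make this explicit, let $q<3/2$, and put
\be
S_0=\frac2{q(3-2q)},\qquad S_c=\frac{2q-1}{q(q-1)(3-2q)}.
\ee
Then $j_S>1$ means $S>S_0$. For $q>1$, the value $j_S=1/(2\kappa)$ is reached
at $S=S_c$. For $S>S_0$ (and $S\le S_c$ if $q>1$), substitution of (\ref{kS})
gives the optimal relation for unbiased estimators,
\be
\limsup_{\tau\to\infty}\frac{\Var\tilde\beta}{\beta^2}\ \ge\
\frac{[1+q(q-1)S]^2}{S}\;\cdot\;\frac{(2-q)\,S}{q(3-2q)\,S-2}. \label{unb}
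\ee
The first factor is the Cram\'er-Rao bound (\ref{CR}) at $\sigma^2=S$. The
second is always larger than one, because $q(3-2q)=2-q-2(q-1)^2$.

\section{More on the optimal relation}
\label{MORE}

Three consequences of the Theorem deserve mention.
\begin{enumerate}
\item For $q=1$, let the heat capacity be at most $C$, with $C>2$. The least
worst-case error is then $1/(C-1)$. For unbiased estimators it is $1/(C-2)$,
in place of the $1/C$ of (\ref{mandel}). These values, familiar from the ideal
gas, therefore bound all systems, whatever their interactions.

\item For $1<q\le3/2$ we may take $S=\infty$. With no assumption on the
fluctuations,
\be
\limsup_{\tau\to\infty}R\ \ge\ 4(q-1)(2-q). \label{floor}
\ee
For $q=1.1$ this is a root-mean-square error of $60\%$. Allowing fluctuations
beyond $S_c$ brings no gain. For $q\ge3/2$ no estimator improves, in the worst
case, on $\tilde\beta=0$. That some floor exists is suggested by the picture
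of $e_q$ as a mixture of Boltzmann factors whose inverse temperature has
relative variance $q-1$ \cite{WW}. Eq.~(\ref{floor}) gives its exact value,
which near $q=1$ is four times that variance.

\item For $q<1$, the right side of (\ref{unb}) tends to zero as $S$ approaches
the finite value $1/[q(1-q)]$. So no positive constant bounds
$\Var\tilde\beta\,\Var\Eeff$ from below. This agrees with what is known for
finite heat baths \cite{Uffink}.
\end{enumerate}

Relation (\ref{PP}) is written with the escort variance of $\Eeff$. We show
next that the Theorem remains exact when the fluctuations are measured in that
way. Let $q>1/2$, $q\ne1$, and put $\sigma_e^2=\beta^2\mu_{\Eeff}$. The
integrals $Y_n=\int KX^{-n}dg$ obey
\be
\kappa\dot Y_n=(1+n\kappa)(Y_n-Y_{n+1}),\qquad n=0,1,2.
\ee
Since $1-\kappa\beta\Eeff=b/(\beta X)$ and $\beta/b=Y_1/Y_0$, we have
\be
H\equiv1+\kappa^2\sigma^2=\frac{Y_0Y_2}{Y_1^2},\qquad
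\kappa^2\sigma_e^2=\frac{Y_0^2Y_3}{Y_1^3}-H^2 .
\ee
Differentiating $\ln H$ and eliminating $Y_3$, we arrive at
\be
\kappa\,\frac{d\sigma^2}{d\tau}
=\frac\beta b\left[\sigma^2(1+\kappa^2\sigma^2)-(2q-1)\,\sigma_e^2\right].
\label{escflow}
\ee
Assume that $\limsup\sigma_e^2\le S_e<\infty$, and define $S\ge0$ by
\be
S\,(1+\kappa^2S)=(2q-1)\,S_e. \label{SSe}
\ee
Fix $S'>S$. For large $\tau$, the bracket in (\ref{escflow}) exceeds a positive
constant times $H^2$ whenever $\sigma^2\ge S'$.

If $q<1$, then $\beta/b\ge1$, and (\ref{escflow}) drives $\sigma^2$ below $S'$
and keeps it there. If $q>1$ and $\sigma^2\ge S'$ at some large $\tau$, then
$\sigma^2$ increases from there on, and $-d(1/H)/d\tau$ is at least a positive
constant times $\beta/b$. This forces $\int^\infty(\beta/b)\,d\tau<\infty$.
But $d\ln(b^{1/\kappa}Z)/d\tau=-\beta/(\kappa b)$, so that integral diverges by
(\ref{dom}).

In both cases (\ref{hyp}) follows. For ideal gases $\sigma^2$ is constant, and
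(\ref{escflow}) shows that $\sigma^2$ and $\sigma_e^2$ are related exactly as
in (\ref{SSe}). Hence, {\it under the bound $S_e$ on $\beta^2\mu_{\Eeff}$, the
exact minimum is again $R_*$, with $S$ given by (\ref{SSe})}. For $q>1$ and
$S>S_0$ we have $qS>2$, and the product of $S_e$ with the right side of
(\ref{unb}) exceeds $(1+2\kappa)^2/(2q-1)=2q-1$. This is to be compared with
the constant $1$ in (\ref{PP}).

Other conventions are also covered. The proof of (\ref{main}) used only two
properties of the quantity being estimated: it is positive, and it is at most
a constant times $b$. So (\ref{main}) also holds for the estimation of $b$
itself, the parameter commonly used in fits. One may also suppose that the
readings are drawn from $P_\beta$ instead of $p_\beta$. Since
$K^q=e_{q'}(-qbU)$ with $q'=2-1/q$, the floor (\ref{floor}) then becomes
$4(q-1)/q^2$ for $1<q\le2$.

Finally, infinite temperatures are not needed. Let $q<3/2$, $S<\infty$ and
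$r<R_*$. Start at $b_0=e^{-\tau_0}$, and put $\theta=b_0u_0$ and
$M_0=M(\tau_0)$. Suppose that $\sigma^2\le S$ and $R\le r$ on
$[\tau_0,\tau_0+L]$. Call a number a constant if it depends only on $q$, $S$,
$r$, $\theta$ and $M_0$.

By (\ref{M}), $M\le\max\{M_0,qS\}$ and $M\le qS+M_0e^{\tau_0-\tau}$. Thus $m$
is bounded by a constant, and $\beta/b$ lies between two positive constants.
Since $1/\phi=z/b$, Jensen's inequality gives $x\le(1-\kappa)m$. By (\ref{xy}),
we can then take $\tau_1-\tau_0$ to be a constant (zero if $c=0$), and $D$ and
$\eta$ are constants as well. If $L\ge\tau_1-\tau_0$, then at $\tau_1$
\be
\phi\le\left(\frac{e^{\tau_1-\tau_0}}\theta+|\kappa|\right)b,\qquad
\av{f\phi}\ge\frac{\av f^2}{\av{f/\phi}}
\ge\frac{b\av f^2}{\sqrt{\av{f^2}\av{z^2}}}.
\ee
Here $\av{z^2}=m^2+\sigma^2(1-\kappa m)^2$ is bounded by a constant. Together
with (\ref{f}), these estimates bound $W(\tau_1)$ from below by a constant.
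Eq.~(\ref{blow}) now gives
\be
L\le\tau_1-\tau_0+\frac D{2\eta}\,e^{-2W(\tau_1)}\le\text{constant}.
\ee
So an error below $r$ can be maintained only over a bounded ratio of
temperatures, and the bound involves the spectrum only through $S$, $\theta$
and $M_0$. In this form the Theorem is informative also for systems with
finitely many levels.

\section{Conclusions}
\label{CON}

We have found the exact trade-off between the fluctuations of the effective
energy and the worst-case error in the inverse temperature, over all spectra
and all estimators. The ideal gases play the part of minimum-uncertainty
states. The three regimes differ as follows:
\begin{enumerate}
\item for $q<1$, arbitrarily small errors are compatible with bounded
fluctuations;
\item for $q=1$, the least error is $1/(C-1)$, or $1/(C-2)$ without bias, and
it vanishes only as the fluctuations diverge;
\item for $1<q\le3/2$, the least error decreases to $4(q-1)(2-q)$ and then
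stays there, while for larger $q$ it equals one.
\end{enumerate}

These are worst-case statements about one measurement; they do not improve
(\ref{CR}) at each separate temperature. For $q=1$ they extend to $n$
independent readings on replacing $C$ by $nC$. For $q\ne1$, the exact optimum
with several readings is not determined by our argument.

\begin{thebibliography}{99}

\bibitem{Uffink} J.~Uffink and J.~van Lith, {\it Found. Phys.} {\bf 29} (1999) 655.

\bibitem{Mandelbrot} B.~Mandelbrot, {\it IRE Trans. Inform. Theory} {\bf IT-2}
(1956) 190; {\it Ann. Math. Stat.} {\bf 33} (1962) 1021.

\bibitem{Tsallis} C.~Tsallis, {\it J. Stat. Phys.} {\bf 52} (1988) 479.

\bibitem{Incerteza} F.~Pennini, A.~Plastino, A.R.~Plastino and M.~Casas,
{\it Phys. Lett. A} {\bf 302} (2002) 156.

\bibitem{PP} F.~Pennini and A.~Plastino, {\it Power-law distributions and
Fisher's information measure}, arXiv:cond-mat/0311586.

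\bibitem{Naudts} J.~Naudts, {\it Estimators, escort probabilities, and
$\phi$-exponential families in statistical physics}, arXiv:math-ph/0402005.

\bibitem{Bercher} J.-F.~Bercher, {\it On multidimensional generalized
Cram\'er-Rao inequalities, uncertainty relations and characterizations of
generalized $q$-Gaussian distributions}, arXiv:1211.2008.

\bibitem{Miller} H.J.D.~Miller and J.~Anders, {\it Nat. Commun.} {\bf 9} (2018) 2203.

\bibitem{Wilk} G.~Wilk and Z.~W{\l}odarczyk, {\it Generalized thermodynamic
uncertainty relations}, arXiv:1102.1824.

\bibitem{Falcioni} M.~Falcioni, D.~Villamaina, A.~Vulpiani, A.~Puglisi and
A.~Sarracino, {\it Estimate of temperature and its uncertainty in small
systems}, arXiv:1106.4848.

\bibitem{Zhang} S.~Zhang, Z.~Fei and X.~Wang, {\it Optimal estimation of
temperature in finite-sized system}, arXiv:2501.03927.

\bibitem{Rubio} J.~Rubio, J.~Anders and L.A.~Correa, {\it Phys. Rev. Lett.}
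{\bf 127} (2021) 190402.

\bibitem{Mok} W.-K.~Mok, K.~Bharti, L.-C.~Kwek and A.~Bayat, {\it Optimal
probes for global quantum thermometry}, arXiv:2010.14200.

\bibitem{Mehboudi} M.~Mehboudi, M.R.~J{\o}rgensen, S.~Seah, J.B.~Brask,
J.~Ko{\l}ody\'nski and M.~Perarnau-Llobet, {\it Phys. Rev. Lett.} {\bf 128}
(2022) 130502.

\bibitem{Barankin} E.W.~Barankin, {\it Ann. Math. Stat.} {\bf 20} (1949) 477.

\bibitem{HL} J.L.~Hodges and E.L.~Lehmann, in {\it Proceedings of the Second
Berkeley Symposium on Mathematical Statistics and Probability} (University of
California Press, Berkeley, 1951), p.~13.

\bibitem{OLM} S.~Mart\'{\i}nez, F.~Nicol\'as, F.~Pennini and A.~Plastino,
{\it Physica A} {\bf 286} (2000) 489.

\bibitem{WW} G.~Wilk and Z.~W{\l}odarczyk, {\it Phys. Rev. Lett.} {\bf 84}
(2000) 2770.

\end{thebibliography}

\end{document}
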